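# Wyner–Ziv coding with perfect realism: the exact Gaussian region and the failure of the single-letter bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamdi, Wagner and Gündüz gave an inner bound for lossy compression with decoder-only side information, limited common randomness and perfect marginal realism. They left its tightness open. We prove that it is tight for the scalar quadratic Gaussian problem, and we give that region in closed form for every rate of common randomness. We also prove that it is not tight in general. For a two-dimensional Gaussian source, whose true region we determine, and for a six-letter source, the bound and all of its finite-letter extensions are strictly suboptimal.

## 1. The problem and previous results

Logarithms are to base 2, except for $\ln$. Let $(X^n,Z^n)$ be i.i.d. with law $p_{X,Z}$, and let $d$ be a distortion measure, averaged over letters. An $(n,R,R_c)$ code consists of:

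- a uniform seed $J$ with at most $2^{nR_c}$ values, independent of $(X^n,Z^n)$;
- an encoder that produces from $(X^n,J)$ a message $M$ with at most $2^{nR}$ values;
- a decoder that produces $Y^n$ from $(M,J,Z^n)$.

Both terminals may use private randomness. The code has *perfect realism* if $Y^n\sim p_X^{\otimes n}$. A triple $(R,R_c,\Delta)$ is achievable if such codes exist for all large $n$ with $\limsup \mathbb E\,d(X^n,Y^n)\le\Delta$. Let $\mathcal A$ be the closure of the set of achievable triples.

In [1] the seed has exactly $\lfloor 2^{nR_c}\rfloor$ values. This gives the same closure: reduce a seed of slightly higher rate modulo the required size, which changes probabilities by a factor $1+o(1)$, and restore perfect realism by [1, Thm. 7].

A *$k$-letter test channel* is a pair $(V,Y^k)$, with $V$ in a Polish space, such that
$$Z^k-X^k-V,\qquad X^k-(Z^k,V)-Y^k,\qquad Y^k\sim p_X^{\otimes k}.$$
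Its rates are
$$r=\tfrac1k I(X^k;V|Z^k),\qquad s=\tfrac1k\big[I(Y^k;V)-I(Z^k;V)\big].$$
All sources below have $I(X;Z)<\infty$, so $s$ is well defined. Let $\mathcal S_k$ be the closure of the set of nonnegative triples for which some $k$-letter test channel satisfies
$$R\ge r,\qquad R+R_c\ge s,\qquad \Delta\ge \mathbb E\,d(X^k,Y^k).$$
Write $\Delta^*(R,R_c)$ and $\Delta_k(R,R_c)$ for the least distortions in $\mathcal A$ and $\mathcal S_k$.

**Theorem A** (Hamdi, Wagner, Gündüz [1, Thm. 14]). *If $(d,p_X)$ is uniformly integrable, then $\mathcal S_1\subseteq\mathcal A$.*

The hypothesis means that $d(X,Y)$ is uniformly integrable over all couplings of $p_X$ with itself. It holds for finite alphabets and for quadratic distortion measures on Gaussian sources, hence throughout this paper.

Of the four main theorems in [1, Table I], this is the only one without a matching converse. The best results I know of are the following.

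- Theorem A is tight when $X$ and $Z$ are conditionally independent given a finite common part [1, Thm. 15]. It is also tight when $R_c$ may be arbitrarily large and one alphabet is finite [1, Thm. 16].
- For scalar jointly Gaussian $(X,Z)$ with nonzero correlation, the optimum is known only for sufficiently large $R_c$ [1, Prop. 20].
- Without side information, a standard Gaussian source under squared error has
$$\Delta^*=2-2\sqrt{(1-2^{-2R})(1-2^{-2(R+R_c)})}. \tag{1}$$
Achievability is due to Saldi, Linder and Yüksel [2] and the converse to Wagner [3]. Wasserstein perception constraints and vector sources are treated in [4], [5], also without side information.
- For a variant with secrecy, Åhlgren and Günlü [6] give a decoder-only inner bound. They show it is exact when $(Y^n,Z^n)$ is i.i.d.

## 2. New results

Fix $0<\eta<1$ and put
$$\sigma=\sqrt{1-\eta^2},\qquad q=2^{-2R},\qquad u=\sqrt{1-q},\qquad t=2^{-(R+R_c)}.$$

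**Theorem 1 (scalar Gaussian source).** *Let $X,N$ be independent standard normals, $Z=\eta X+\sigma N$ and $d(x,y)=(x-y)^2$. Put $\rho_\infty=\sqrt{1-\sigma^2q}$. Then $\mathcal A=\mathcal S_1$, and for all $R,R_c\ge0$ we have $\Delta^*(R,R_c)=2-2\rho^*$, where*
$$\rho^*=\begin{cases}\rho_\infty, & R_c\ge R+\log(\rho_\infty/\eta),\\[2mm] \dfrac{\eta\sigma^2qt+\sqrt{(1-q)(1-\eta^2q-\sigma^2t^2)}}{1-\eta^2q}, & \text{otherwise.}\end{cases} \tag{2}$$

By [1, Prop. 20], $2-2\rho_\infty$ is the optimum when the encoder also sees $Z^n$ and common randomness is plentiful. Thus $R+\log(\rho_\infty/\eta)$ is exactly the rate of common randomness needed for the Wyner–Ziv "no rate loss" property. Negative correlation reduces to this case by changing the sign of $Z$.

The next corollary extends the scalar Gaussian formula of [4] to side information.

**Corollary 1.** *In Theorem 1, replace perfect realism by $W_2^2\big(\mathrm{Law}(Y^n),\mathcal N(0,I_n)\big)\le nP$. The least distortion becomes*
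$$\sigma^2q+\Big(\sqrt{2-2\rho^*-\sigma^2q}-\sqrt P\Big)_+^2 .$$

In two dimensions the bound fails.

**Theorem 2 (two-dimensional Gaussian source).** *Let $A,C,N$ be independent standard normals, $X=(A,C)$, $Z=\eta A+\sigma N$ and $d(x,y)=(x_2-y_2)^2$.*

*(a) For all $R,R_c\ge0$,*
$$\Delta^*(R,R_c)=2-2\sqrt{(1-2^{-2R})(1-\sigma^2\,2^{-2(R+R_c)})}.$$

*(b) For every $k\ge1$, $R>0$ and $0\le R_c<\infty$, we have $\Delta_k(R,R_c)>\Delta^*(R,R_c)$.*

*(c) For each such $(k,R,R_c)$ and all small $\varepsilon>0$, the strict inequality also holds for the source $(\sqrt\varepsilon A,C)$ under squared Euclidean distance.*

Compare (a) with (1). The side information is independent of $C$ and has no common part with $X$. Yet it is worth exactly $I(A;Z)=\log(1/\sigma)$ bits of common randomness.

The bound also fails on finite alphabets. Let $X=(T,B)$, where $T\in\{0,1\}$ has $\Pr(T=0)=1/4$ and $B$ is uniform on $\mathbb Z_3$. Let $N$ be uniform on $\{0,1\}\subset\mathbb Z_3$, with $T,B,N$ independent. Define
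$$Z=\begin{cases}B+N,&T=0,\\ *,&T=1,\end{cases}\qquad d\big((\tau,b),(\tau',b')\big)=\begin{cases}0,&\tau=\tau'=0,\\ 0,&\tau=\tau'=1,\ b'-b\in\{0,1\},\\ 1,&\text{otherwise.}\end{cases}$$

**Theorem 3 (six-letter source).** *Let $\lambda=\log 3$ and $R_0=(5\lambda-2)/8$. Then $(R_0,0,0)\in\mathcal A$. However, for every $k\ge1$,*
$$(R,0,0)\in\mathcal S_k\quad\Longrightarrow\quad R\ge R_0+\tfrac12(\lambda-1)4^{-k}.$$
*In particular, rate $0.741$ suffices, while Theorem A needs more than $0.813$.*

## 3. Preliminaries

For random vectors in $\mathbb R^n$, write $\langle U,U'\rangle=\frac1n\mathbb E[U\cdot U']$ and $\|U\|^2=\langle U,U\rangle$. The Euclidean norm is $|\cdot|$. We drop block superscripts when the length is clear.

**Lemma 1.** *For an $(n,R,R_c)$ code with perfect realism, $V=(M,J)$ and $Y^n$ form an $n$-letter test channel with $r\le R$ and $s\le R+R_c$. Moreover, $\mathcal A=\overline{\bigcup_k\mathcal S_k}$.*

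*Proof.* The Markov chains hold by construction. Also $nr=I(X;M|Z,J)\le nR$ and $ns\le H(M,J)\le n(R+R_c)$. This gives the first claim and the inclusion $\subseteq$.

For $\supseteq$, apply Theorem A to blocks of $k$ letters. Reconstruct the at most $k-1$ leftover letters by independent samples from $p_X$. ∎

The converse of Theorem 1 rests on the next inequality. When $T$ is the identity, it is the standard transport argument for entropy inequalities; see Cordero-Erausquin [7] and, in information theory, Bai, Wu and Özgür [8]. We need it for a composition of two monotone maps. Such a composition need not be monotone, but its Jacobian still has nonnegative eigenvalues.

**Lemma 2.** *Let $Z$ have a positive $C^1$ density $p$ on $\mathbb R^n$, and suppose $S=-\nabla\ln p(Z)$ is square integrable. Let $T:\mathbb R^n\to\mathbb R^n$ be $C^1$, with Jacobian $DT$ symmetric positive definite everywhere and $\mathbb E|T(Z)|^2<\infty$. Let $p'$ be a density with finite second moment. Suppose $p$ and $p'$ have finite differential entropy.*

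*Then there is a function $Y$ of $Z$, with density $p'$, that maximizes $\mathbb E[T(Z)\cdot Y]$ over all couplings of $p$ and $p'$ and satisfies*
$$\langle Y,S\rangle\ge 2^{(h(Y)-h(Z))/n}.$$

*Proof.* We use two standard facts.

- (Brenier, McCann; [9, Thms. 2.12 and 4.8].) For densities $m,p'$ with finite second moments, a coupling that maximizes the expected inner product is given by $\nabla\psi$ for a convex $\psi$. Moreover $m(x)=p'(\nabla\psi(x))\det H(x)$ for $m$-almost every $x$, where $H\succeq0$ is the Alexandrov Hessian of $\psi$.
- The distributional Hessian of a convex function is a locally finite positive semidefinite matrix measure on the interior of its domain. Its absolutely continuous part has density $H$.

Since $DT\succ0$, the map $T$ is strictly monotone. Hence it is a $C^1$ diffeomorphism onto an open set $\Omega$. The density $m$ of $T(Z)$ satisfies $m(T(z))=p(z)/\det DT(z)>0$.

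Take $\psi$ as above. It is convex and finite almost everywhere on $\Omega$, hence finite and locally Lipschitz on $\Omega$. Put
$$Y=\nabla\psi(T(Z)),\qquad K(z)=H(T(z))\,DT(z).$$
Then $Y$ has the required law and optimality, and $p(Z)/p'(Y)=\det K(Z)$ almost surely.

The matrix $K$ is similar to $(DT)^{1/2}H\,(DT)^{1/2}\succeq0$. So its eigenvalues are nonnegative, and $(\det K)^{1/n}\le\frac1n\operatorname{tr}K$. By Jensen's inequality,
$$2^{(h(Y)-h(Z))/n}\le\mathbb E\big[(p(Z)/p'(Y))^{1/n}\big]\le\tfrac1n\mathbb E\operatorname{tr}K(Z).$$

It remains to show that $\mathbb E\operatorname{tr}K(Z)\le\mathbb E[Y\cdot S]$. Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$. For small $\epsilon$, the mollification $\psi_\epsilon$ is smooth and convex near the compact set $T(\operatorname{supp}\chi)\subset\Omega$. Integration by parts gives
$$\mathbb E\Big[\chi(Z)\operatorname{tr}\big(D^2\psi_\epsilon(T(Z))\,DT(Z)\big)\Big]=\mathbb E\Big[\nabla\psi_\epsilon(T(Z))\cdot\big(\chi(Z)S-\nabla\chi(Z)\big)\Big].$$
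On that compact set, $\nabla\psi_\epsilon\to\nabla\psi$ boundedly and almost everywhere. Also $D^2\psi_\epsilon$ dominates the mollification of $H$, which tends to $H$ almost everywhere. Fatou's lemma therefore gives
$$\mathbb E[\chi(Z)\operatorname{tr}K(Z)]\le\mathbb E\big[Y\cdot(\chi(Z)S-\nabla\chi(Z))\big].$$
Take $\chi(z)=\chi_0(z/L)$, with $\chi_0=1$ near the origin, and let $L\to\infty$. Fatou's lemma on the left and dominated convergence on the right finish the proof. ∎

## 4. The scalar Gaussian source

For $x,t\in[0,1]$ define
$$F(x,t)=\max\Big\{\eta a+\sigma xb:\ a^2+b^2\le1,\ \ a-\frac{\eta}{\sigma}xb\ge t\Big\}. \tag{3}$$
The point $(1,0)$ is always feasible. By compactness, $F$ is upper semicontinuous. It is nondecreasing in $x$, since we may increase $x$ while keeping $xb$ fixed.

We prove $\Delta^*=\Delta_1=2-2F(u,t)$ and then evaluate $F$.

### 4.1 Converse

Take any $(n,R,R_c)$ code with perfect realism. Put
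$$W=(M,J),\qquad \hat X=\mathbb E[X|Z,W],\qquad D=\|X-\hat X\|^2,\qquad S=\frac{Z-\eta\hat X}{\sigma^2}.$$

**Step 1: the message rate.** By Lemma 1 and the Gaussian maximum entropy bound,
$$nR\ge h(X|Z)-h(X|Z,W)\ge\frac n2\log\frac{\sigma^2}{D}.$$
Also $D\le\|X-\eta Z\|^2=\sigma^2$. Hence $D=\sigma^2(1-\hat u^2)$ for some $\hat u\in[0,u]$.

**Step 2: the sum rate.** Both $Y$ and $Z$ have law $\mathcal N(0,I_n)$. So Lemma 1 gives
$$h(Y|W)-h(Z|W)=I(Z;W)-I(Y;W)\ge-n(R+R_c). \tag{4}$$

**Step 3: rearranging the decoder.** Fix $w$ with $\Pr(W=w)>0$. The conditional densities of $X$, $Y$ and $Z$ given $W=w$ are at most $1/\Pr(W=w)$ times the standard Gaussian density. So they have finite second moments and finite differential entropies.

The noise $N$ is independent of $(X,W)$. Hence the conditional density $p_w$ of $Z$ is a Gaussian convolution, and is smooth and positive. Let $T_w(z)=\mathbb E[X|Z=z,W=w]$. Differentiation under the integral gives
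$$-\nabla\ln p_w(z)=\frac{z-\eta T_w(z)}{\sigma^2},\qquad DT_w(z)=\frac{\eta}{\sigma^2}\operatorname{Cov}(X|Z=z,W=w).$$
The covariance is positive definite because the posterior law has a density.

Apply Lemma 2 for each $w$, with $T=T_w$ and with $p'$ the density of $Y$ given $W=w$. We obtain $Y'$ such that $(Y',W)$ has the same law as $(Y,W)$ and
$$\langle\hat X,Y'\rangle\ge\langle\hat X,Y\rangle=\langle X,Y\rangle. \tag{5}$$
The equality uses the chain $X-(Z,W)-Y$. Averaging the inequality of Lemma 2 over $w$, and using Jensen's inequality and (4), gives
$$\langle Y',S\rangle\ge2^{(h(Y|W)-h(Z|W))/n}\ge t. \tag{6}$$

**Step 4: projection onto a plane.** We have $\langle\hat X,Z\rangle=\langle X,Z\rangle=\eta$ and $\|\hat X\|^2=1-D$. So $\hat X-\eta Z$ is orthogonal to $Z$ and has norm $\sigma\hat u$. Write
$$\hat X=\eta Z+\sigma\hat uE,\qquad\text{so that}\qquad S=Z-\frac\eta\sigma\hat uE.$$
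Here $\langle E,Z\rangle=0$ and $\|E\|=1$; if $\hat u=0$, take $E=0$.

Put $a=\langle Y',Z\rangle$ and $b=\langle Y',E\rangle$. Since $\|Y'\|=1$, Bessel's inequality gives $a^2+b^2\le1$. By (6), the point $(a,b)$ is feasible in (3) with $x=\hat u$. By (5),
$$\langle X,Y\rangle\le\eta a+\sigma\hat ub\le F(\hat u,t)\le F(u,t). \tag{7}$$
Thus $\|X-Y\|^2\ge2-2F(u,t)$ at every blocklength. By upper semicontinuity, the bound passes to the closure $\mathcal A$.

### 4.2 Achievability

If $R=0$, take $V$ constant and $Y=Z$. This attains $F(0,t)=\eta$.

Let $R>0$. Let $V$ be $X$ plus independent Gaussian noise, with the variance chosen so that $\operatorname{Var}(X|Z,V)=\sigma^2q$. Then $r=R$ and
$$\mathbb E[X|Z,V]=\eta Z+\sigma uE,$$
where $Z,E$ are independent standard normals with the same linear span as $Z,V$. For a maximizer $(a,b)$ in (3) with $x=u$, set
$$Y=aZ+bE+\sqrt{1-a^2-b^2}\,N',$$
with $N'$ a fresh standard normal. Then $Y\sim\mathcal N(0,1)$ and $\mathbb E[XY]=F(u,t)$.

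The variable $S=Z-\eta uE/\sigma$ equals $\mathbb E[N|Z,V]/\sigma$, so it is orthogonal to $V$. Also $\mathbb E[ZS]=1$ and $\mathbb E[YS]\ge t$. Since $\{V,S\}$ is an orthogonal basis of the span of $Z$ and $V$,
$$\operatorname{Var}(Z|V)=\frac1{\mathbb ES^2},\qquad\operatorname{Var}(Y|V)\ge\frac{t^2}{\mathbb ES^2}.$$
Therefore
$$s=\frac12\log\frac{\operatorname{Var}(Z|V)}{\operatorname{Var}(Y|V)}\le R+R_c.$$
By Theorem A, $\Delta^*\le\Delta_1\le2-2F(u,t)$.

### 4.3 Evaluation of $F(u,t)$

Over the whole disc, the objective in (3) has maximum $\rho_\infty$, attained at $(\eta,\sigma u)/\rho_\infty$. This point satisfies the linear constraint exactly when $t\le\eta q/\rho_\infty$. That is the first case of (2).

Otherwise $u>0$ and the linear constraint is active. Put $ub=\sigma y$, so that $a=t+\eta y$. The objective becomes $\eta t+y$, and the disc constraint becomes
$$(1-\eta^2q)y^2+2\eta tu^2y-u^2(1-t^2)\le0.$$
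The largest solution is
$$y=\frac{-\eta tu^2+u\sqrt{1-\eta^2q-\sigma^2t^2}}{1-\eta^2q}.$$
Adding $\eta t$ gives the second case of (2). This proves Theorem 1. ∎

### 4.4 Proof of Corollary 1

We use the interpolation idea of Freirich, Michaeli and Meir [10], as in [4]. Write $\Delta^*=2-2\rho^*$.

*Converse.* Using private randomness, the decoder can generate $Y^\circ\sim\mathcal N(0,I_n)$ from $Y$ with $\|Y-Y^\circ\|\le\sqrt P$. By (7),
$$D+\|Y^\circ-\hat X\|^2=\|X-Y^\circ\|^2\ge\Delta^*.$$
The triangle inequality then gives
$$\|X-Y\|^2=D+\|Y-\hat X\|^2\ge D+\Big(\sqrt{(\Delta^*-D)_+}-\sqrt P\Big)_+^2.$$
The right side is nondecreasing in $D$. Step 1 does not use realism, so $D\ge\sigma^2q$. The resulting bound is continuous in $(R,R_c)$, so it passes to the closure.

*Achievability.* We first show that $F(\cdot,t)$ is strictly increasing when $t<1$. Let $x<x'$, and let $(a,b)$ be optimal for $x$.

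- If $xb\ne0$, then $(a,xb/x')$ is feasible for $x'$, has the same value, and lies in the open disc. Increasing $a$ improves it.
- If $xb=0$, then $F(x,t)\le\eta$. For small $b'>0$, the point $(\sqrt{1-b'^2},b')$ is feasible for $x'$ and has value greater than $\eta$.

Now take any sequence of codes with perfect realism whose rates tend to $(R,R_c)$ and whose distortions tend to $\Delta^*$. If $R>0$, then (7), upper semicontinuity and strict monotonicity force $\hat u\to u$. If $R=0$, the same follows from Step 1.

Hence $D\to\sigma^2q$ and $\|Y-\hat X\|^2\to\Delta^*-\sigma^2q$. Replace $Y$ by the convex combination of $Y$ and $\hat X$ at distance $\min(\sqrt P,\|Y-\hat X\|)$ from $Y$. This meets the Wasserstein constraint and attains the stated distortion in the limit. ∎

## 5. The two-dimensional Gaussian source

In both counterexamples, the decoder uses the noise in its observation of one source component to generate the reconstruction of another. A related use of physical channel noise for generation appears in [11]. The next lemma limits the possible gain.

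**Lemma 3.** *Let $X=(A,C)$, with $C$ independent of $(A,Z)$ and $I(A;Z)<\infty$. Suppose $Z-X-V$ and $X-(Z,V)-Y$, and put $U=(V,A)$. Then $C-U-Y$, and*
$$I(X;V|Z)=I(C;U)+I(A;V|Z),\qquad I(Y;U)\le I(Y;V)-I(Z;V)+I(A;Z).$$

*Proof.* The joint law is $P_A\,P_C\,P_{V|A,C}\,P_{Z|A}\,P_{Y|Z,V}$. This gives $C-U-Y$ and $Z-A-(C,V)$. Hence $I(C;V|A,Z)=I(C;V|A)=I(C;U)$, which proves the identity. By data processing,
$$I(Y;A|V)\le I(Z;A|V)=I(Z;A)-I(Z;V),$$
which proves the inequality. ∎

We also use the Gaussian rate–distortion bound. If $G\sim\mathcal N(0,I_k)$, then for any $U$ and any function $\phi$,
$$\|G-\phi(U)\|^2\ge2^{-2I(G;U)/k}. \tag{8}$$

Put $v=\sqrt{1-\sigma^2t^2}$. Theorem 2(a) asserts that $\Delta^*=2-2uv$.

### 5.1 Converse for (a)

Take a $k$-letter test channel. From now on, $Y\in\mathbb R^k$ denotes the block of second coordinates of the reconstruction. Put $f=\mathbb E[C|U]$ and $g=\mathbb E[Y|U]$. For the block, $I(A;Z)=k\log(1/\sigma)$. So Lemma 3 and (8) give
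$$\langle C,Y\rangle=\langle f,g\rangle,\qquad\|f\|^2\le1-2^{-2r+2I(A;V|Z)/k},\qquad\|g\|^2\le1-\sigma^22^{-2s}. \tag{9}$$
If $r\le R$ and $s\le R+R_c$, Cauchy–Schwarz gives $\langle C,Y\rangle\le uv$. By Lemma 1, $\Delta^*\ge2-2uv$.

### 5.2 Achievability for (a)

Take the following independent variables:

- $A,N,G_0,G_2\sim\mathcal N(0,I_k)$;
- a Haar-distributed orthogonal $k\times k$ matrix $O$;
- a variable $\xi$ with the law of $|A|$.

Put $Z=\eta A+\sigma N$ and $G_1=\xi\,OA/|A|$. Given $A$, the direction $OA/|A|$ is uniform on the sphere. So $G_1$ is standard Gaussian and independent of $(A,N,G_0,G_2)$. Define
$$C=\frac uv\Big(\sqrt{1-t^2}\,G_0+\eta t\,G_1\Big)+\sqrt q\,G_2,\qquad V=(G_0,O),\qquad Y=\sqrt{1-t^2}\,G_0+t\,OZ.$$

Since $1-t^2+\eta^2t^2=v^2$, the vector $C$ is standard Gaussian and independent of $(A,N)$. So $(A,C,Z)$ has the source law. The vector $OZ$ is standard Gaussian and independent of $V$, so $Y\sim\mathcal N(0,I_k)$. Use fresh standard normals for the first coordinates of the reconstruction. Both Markov chains hold, so this is a $k$-letter test channel.

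The auxiliary $V$ is independent of $(A,Z)$. Therefore
$$ks=I(Y;V)=k\log(1/t)=k(R+R_c),$$
$$kr=I(C;V,A)\le I(C;G_0,G_1)=kR.$$
The inequality holds because $C$ is independent of $(V,A)$ given $(G_0,G_1)$.

Finally, $\mathbb E[G_1\cdot OZ]=\eta(\mathbb E\xi)^2$, and $(\mathbb E\xi)^2/k\to1$. Hence, as $k\to\infty$,
$$\langle C,Y\rangle=\frac uv\Big(1-t^2+\eta^2t^2\frac{(\mathbb E\xi)^2}{k}\Big)\longrightarrow uv.$$
Lemma 1 completes the proof of (a).

### 5.3 Proof of (b)

Fix $k$, $R>0$ and $R_c<\infty$, so that $u,v,t>0$. Suppose $\Delta_k=\Delta^*$. Then there is a sequence of $k$-letter test channels with
$$r\le R+o(1),\qquad s\le R+R_c+o(1),\qquad\langle C,Y\rangle\ge uv-o(1).$$
All limits below are along this sequence, with $k$ fixed. We show that $g$ must be nearly affine in $A$, and that this fails when $|A|$ is large.

**Step 1: near equality.** By (9),
$$\|f\|\to u,\qquad\|g\|\to v,\qquad\Big\|g-\frac vuf\Big\|\to0,\qquad I(A;V|Z)\to0. \tag{10}$$
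The conditional entropy power inequality [12, Ch. 2], applied to $Z=\eta A+\sigma N$, states that
$$2^{2h(Z|V)/k}\ge\eta^22^{2h(A|V)/k}+2\pi e\sigma^2.$$
Since $I(A;V|Z)=I(A;V)-I(Z;V)$, this is equivalent to
$$2^{2I(A;V|Z)/k}\ge\eta^2+\sigma^22^{2I(A;V)/k}.$$
So $I(A;V)\to0$, and hence $I(Z;V)\to0$ and $I(Y;V)\le k(R+R_c)+o(1)$. By (8), uniformly in $\phi$,
$$\|Y-\phi(V)\|^2\ge t^2-o(1). \tag{11}$$

**Step 2: making $V$ independent of $A$.** Fix a version of the kernel $P_{Y|V,Z}$. Compare the true law $P$ of $(V,A,Z,Y)$ with
$$Q=P_V\,P_{A,Z}\,P_{Y|V,Z}.$$
By Pinsker's inequality, their total variation distance $\delta$ tends to zero. Choose $L\to\infty$ with $L^2\delta\to0$. Then the expectations under $P$ and $Q$ of any function bounded by $4L^2$ differ by $o(1)$.

Put $\bar Y=Y\mathbf 1\{|Y|\le L\}$. Since $Y$ is standard Gaussian under $P$, we have $\|Y-\bar Y\|_P\to0$. Define $\bar g(V,A)$ by integrating $\bar Y$ against $P_{Z|A}P_{Y|V,Z}$. This is the conditional mean of $\bar Y$ given $(V,A)$ under both laws. It satisfies $|\bar g|\le L$ and $\|\bar g-g\|_P\to0$.

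**Step 3: Hermite expansion.** Under $Q$, the Gaussian pair $(A,Z)$ is independent of $V$. For each value of $V$, expand
$$\mathbb E_Q[\bar Y|V,Z]=\sum_{\ell\ge0}\phi_\ell(V,Z),$$
where $\phi_\ell$ is the component of Hermite degree $\ell$ in $Z$. Mehler's formula says that $\mathbb E_Q[\phi_\ell(V,Z)|V,A]=\eta^\ell\phi_\ell(V,A)$. Hence $\bar g=\sum_\ell\eta^\ell\phi_\ell(V,A)$.

Let $x_\ell=\|\phi_\ell\|_Q^2$. The function $\phi_0=\mathbb E_Q[\bar Y|V]$ is bounded by $L$. Step 2 and (11) give
$$\sum_\ell x_\ell\le\|\bar Y\|_Q^2=1+o(1),\qquad x_0=\|\bar Y\|_Q^2-\|\bar Y-\phi_0\|_Q^2\le1-t^2+o(1).$$
On the other hand, $\|\bar g\|_Q^2\to v^2=\eta^2+\sigma^2(1-t^2)$, while
$$\|\bar g\|_Q^2=\sum_\ell\eta^{2\ell}x_\ell\le\eta^2\sum_\ell x_\ell+\sigma^2x_0-\eta^2\sigma^2\sum_{\ell\ge2}x_\ell.$$
It follows that $\sum_{\ell\ge2}x_\ell\to0$, $x_0\to1-t^2$ and $\sum_\ell x_\ell\to1$. Therefore $x_1\to t^2$.

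Write $\phi_1(V,A)=\Lambda(V)A$, with $\Lambda(V)$ a $k\times k$ matrix. We have shown that
$$\|\bar g-\phi_0(V)-\eta\Lambda(V)A\|_Q\to0,\qquad\tfrac1k\mathbb E\operatorname{tr}(\Lambda^{\mathsf T}\Lambda)\to t^2. \tag{12}$$

**Step 4: contradiction.** Fix $K>0$. Let $\Gamma=\{|A|>K\}$ and $\gamma=\Pr(\Gamma)>0$. By symmetry,
$$\mathbb E[A\mathbf 1_\Gamma]=0,\qquad\mathbb E[AA^{\mathsf T}\mathbf 1_\Gamma]\succeq\frac{K^2\gamma}{k}I_k.$$
Since $A$ and $V$ are independent under $Q$, (12) gives
$$\|\bar g\mathbf 1_\Gamma\|_Q^2\ge\frac{\eta^2t^2K^2}{k}\gamma-o(1).$$

The event $\Gamma$ is determined by $U$ and is independent of $C$. So Step 2, (10) and Jensen's inequality give
$$\|\bar g\mathbf 1_\Gamma\|_Q^2=\frac{v^2}{u^2}\|f\mathbf 1_\Gamma\|_P^2+o(1)\le\frac{v^2}{u^2}\|C\mathbf 1_\Gamma\|_P^2+o(1)=\frac{v^2}{u^2}\gamma+o(1).$$
These two bounds are incompatible when $K^2>kv^2/(u\eta t)^2$. This proves (b).

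### 5.4 Proof of (c)

The problem in (c) is the problem for $(A,C)$ with distortion $\varepsilon(x_1-y_1)^2+(x_2-y_2)^2$. Under perfect realism, the first term has expectation between $0$ and $4\varepsilon$. So the new operational optimum is at most $\Delta^*+4\varepsilon$, and the new $k$-letter value is at least $\Delta_k$. Any $\varepsilon<(\Delta_k-\Delta^*)/4$ works. ∎

## 6. The six-letter source

### 6.1 Achievability

We build a $k$-letter test channel. Include $T^k$ in $V$. By a fixed rule, form as many disjoint pairs $(i,j)$ with $T_i=0$ and $T_j=1$ as possible.

Give each unpaired position with $T_j=1$ mode I with probability $\theta$, and mode II otherwise. Make these choices independently and include them in $V$. Let $N'_j$ be fresh uniform $\{0,1\}$ variables.

The reconstruction copies $T^k$. At positions with $T_i=0$, its ternary symbol is fresh and uniform. The other positions are treated as follows.

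| Case | Included in $V$ | Ternary output at $j$ | Contribution to $kr$ | Contribution to $ks$ |
|---|---|---|---|---|
| pair $(i,j)$ | $B_j-B_i$ | $Z_i+B_j-B_i=B_j+N_i$ | $\lambda$ | $0$ |
| mode I | $B_j$ | $B_j+N'_j$ | $\lambda$ | $\lambda-1$ |
| mode II | $B_j+N'_j$ | $B_j+N'_j$ | $\lambda-1$ | $\lambda$ |

The distortion is zero. Given $T^k$ and the modes, the ternary outputs are independent and uniform, so $Y^k\sim p_X^{\otimes k}$.

The contributions add, because distinct pairs and unpaired positions are independent given $T^k$ and the modes. The term $H(T^k)$ occurs in both $I(Y;V)$ and $I(Z;V)$ and cancels. The zero in the first row holds because $B_j-B_i$ is independent of $B_j+N_i$, and also of $Z_i$.

As $k\to\infty$, the expected number of pairs is $k/4+o(k)$. The expected number of unpaired positions with $T_j=1$ is $k/2+o(k)$. Hence
$$r\to\frac\lambda4+\frac{\lambda-1+\theta}2,\qquad s\to\frac{\lambda-\theta}2.$$
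For $\theta=(2-\lambda)/4\in(0,1)$, both limits equal $R_0$. By Lemma 1, $(R_0,0,0)\in\mathcal A$.

### 6.2 The lower bound for $\mathcal S_k$

For finite alphabets, the closure in the definition of $\mathcal S_k$ adds nothing. To see this, note that the conditional law of $(X^k,Z^k,Y^k)$ given $V$ lies in the compact set of laws of the form $\mu(x)p(z|x)\nu(y|z)$. Test channels correspond to probability measures on this set whose averages have the prescribed $X^k$ and $Y^k$ marginals. These measures form a weakly compact set, on which $r$, $s$ and the distortion are continuous.

So if $(R,0,0)\in\mathcal S_k$, there is a test channel with zero distortion and $r+s\le2R$. Then $T^k$ is a function of each of $X^k$, $Z^k$ and $Y^k$. Therefore
$$k(r+s)=\sum_{\tau\in\{0,1\}^k}\Pr(T^k=\tau)\,\Sigma_\tau,$$
where $\Sigma_\tau$ is $I(X;V|Z)+I(Y;V)-I(Z;V)$ computed conditionally on $T^k=\tau$.

Fix $\tau$ with $m$ ones, and work under this conditional law. Both Markov chains are preserved. Let $A$ and $C$ collect the symbols $B_i$ at the zeros and at the ones of $\tau$, respectively. Let $Y'$ collect the ternary outputs at the ones.

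Both $C$ and $Y'$ are uniform on $\mathbb Z_3^m$, and $I(A;Z)=(k-m)(\lambda-1)$. Lemma 3 gives
$$\Sigma_\tau\ge I(C;U)+I(Y';U)-(k-m)(\lambda-1).$$

Given $U$, the symbols $C_j$ and $Y'_j$ are independent, and $Y'_j\ne C_j+2$. So the conditional supports of $Y'_j$ and $C_j+2$ are disjoint subsets of $\mathbb Z_3$. The product of their sizes is at most 2, so $H(C_j|U)+H(Y'_j|U)\le1$. Summing over $j$ yields
$$\Sigma_\tau\ge m(2\lambda-1)-(k-m)(\lambda-1). \tag{13}$$

When $m=0$, this can be improved. Any two rows of the channel $b\mapsto b+N$ are at total variation distance $1/2$. A channel contracts relative entropy by a factor no larger than the maximal such distance [13]. Since the letters are independent,
$$I(Z;V)=\sum_iI(Z_i;V,Z^{i-1})\le\sum_iI(Z_i;V,A^{i-1})\le\frac12\sum_iI(A_i;V,A^{i-1})=\frac12I(A;V).$$
The first inequality uses the chain $Z^{i-1}-(V,A^{i-1})-Z_i$. So for $m=0$,
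$$\Sigma_\tau\ge I(A;V)-2I(Z;V)\ge0,$$
which exceeds the bound (13) by $k(\lambda-1)$.

Finally, $\mathbb Em=3k/4$ and $\Pr(m=0)=4^{-k}$. Averaging over $\tau$ gives
$$2R\ge r+s\ge\frac{3(2\lambda-1)-(\lambda-1)}4+4^{-k}(\lambda-1)=2R_0+4^{-k}(\lambda-1).$$
This proves Theorem 3. ∎

## 7. Scope

Theorems 2 and 3 show that Theorem A has no general converse, and that the union over $k$ in Lemma 1 cannot be truncated, even for a fixed source. They do not rule out a different single-letter description of $\mathcal A$ for general sources, and none is given here.
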